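\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\T{\mathbb T}
\newcommand\E{\mathbb E}
\renewcommand\P{\mathbb P}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cE{\mathcal E}
\newcommand\cN{\mathcal N}
\newcommand\cQ{\mathcal Q}
\newcommand\cR{\mathcal R}
\newcommand\cS{\mathcal S}
\newcommand\cU{\mathcal U}
\newcommand\eps{\varepsilon}
\newcommand\vrho{\varrho}
\newcommand{\scal}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title{On strong dynamical localization for Poisson Hamiltonians}
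\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For Schr\"odinger operators with a Poisson random potential, at low energies and in every dimension, we show that the eigenfunction correlator has stretched exponential decay in expectation. Hence dynamical localization holds in expectation for all moments. The single-site potential may change sign, provided it keeps one sign near the outer edge of its support. For repulsive potentials the result extends to any bounded energy interval when the density is large. If the potential is also nonincreasing along rays, every decay exponent below $1$ is reached, and the integrated density of states is Lipschitz up to a logarithmic factor.

\medskip
\noindent{\bf R\'esum\'e.}
Pour les op\'erateurs de Schr\"odinger \`a potentiel poissonnien, \`a basse \'energie et en toute dimension, nous montrons que le corr\'elateur des fonctions propres d\'ecro\^{\i}t en moyenne comme une exponentielle \'etir\'ee. La localisation dynamique a donc lieu en moyenne pour tous les moments. Le potentiel de simple site peut changer de signe, s'il garde un signe constant pr\`es du bord ext\'erieur de son support.
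\end{abstract}

\section{Results}

Let $X$ be a Poisson process of density $\vrho>0$ on $\R^d$, $d\ge1$. The associated Poisson Hamiltonian acts on $\mathrm L^2(\R^d)$ by
\begin{equation}
H_X=-\Delta+V_X,\qquad V_X=\sum_{\zeta\in X}u_\zeta,\qquad u_\zeta(x)=u(x-\zeta).
\end{equation}
We take $u$ real, bounded, measurable and compactly supported, and we assume:
\begin{itemize}
\item[(U)] There are a sign $\varsigma=\pm1$, a nonempty bounded open set $O$, and $\delta\in\,]0,\frac1{24}]$, such that $\varsigma u\ge0$ outside $O$ and $\varsigma u\ge\delta$ on $\Gamma=\{x:\dist(x,\partial O)<\delta\}$.
\end{itemize}
Nothing is required on $O\setminus\Gamma$. Condition (U) holds if $u$ has one sign and is bounded away from zero on some ball, which is the setting of \cite{GHK1,GHK2,GHK3}. It also holds for every nonzero continuous radial $u$ with finitely many changes of sign, for instance a repulsive core with an attractive tail.

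Almost surely $V_X$ grows at most logarithmically, so $H_X$ is essentially self-adjoint on $C_c^\infty(\R^d)$ \cite[Theorem X.38]{RS}. Its spectrum is $[0,\infty[$ if $u\ge0$. Otherwise it is unbounded below, because arbitrarily many impurities pile up somewhere.

We write $\chi_x$ for the indicator of the unit cube centered at $x$, and $P(B)$ for the spectral projections of $H_X$. The trace and Hilbert--Schmidt norms are $\|\cdot\|_1$ and $\|\cdot\|_2$, and $\cN(B)=\E\|\chi_0P(B)\|_2^2$ is the density of states measure. We fix $\nu>d/2$ and let $T$ be multiplication by $\scal x^\nu$, where $\scal x=(1+|x|^2)^{1/2}$.

\begin{theorem}\label{thm1}
There is $\kappa=\kappa(d)>0$ with the following property. Let $u$ satisfy {\rm(U)} and let $\vrho>0$. Then there are $E_0>0$ and $m_0>0$ such that the statements below hold for $I=[0,E_0]$ if $u\ge0$, and for every compact interval $I\subset\,]-\infty,-E_0]$ otherwise.
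\begin{itemize}
\item[\rm(i)] Almost surely, the spectrum of $H_X$ in $I$ is pure point with eigenvalues of finite multiplicity, and each eigenfunction $\phi$ with eigenvalue in $I$ obeys $\|\chi_x\phi\|\le C_\phi e^{-m_0|x|}$. If $\psi,\phi$ are eigenfunctions with the same eigenvalue in $I$, then
\begin{equation}\label{sudec}
\|\chi_x\psi\|\,\|\chi_y\phi\|\le C_{X,I}\|T^{-1}\psi\|\,\|T^{-1}\phi\|\,\scal y^{2\nu+d+1}e^{-|x-y|^\kappa},\qquad x,y\in\Z^d .
\end{equation}
\item[\rm(ii)] For every $k\ge1$, with the supremum taken over Borel functions,
\begin{equation}\label{kernel}
\E\Big\{\sup_{|f|\le1}\|\chi_xf(H_X)P(I)\chi_y\|_1^k\Big\}\le C_{I,k}\,e^{-|x-y|^\kappa},\qquad x,y\in\Z^d .
\end{equation}
Consequently, for all $p>0$ and $k\ge1$,
\begin{equation}\label{moments}
\E\Big\{\sup_t\|\scal x^pe^{-itH_X}P(I)\chi_0\|_1^k\Big\}<\infty .
\end{equation}
\item[\rm(iii)] For intervals $J\subset I$ of length $\eps\le\frac12$ we have $\cN(J)\le C_I\exp(-|\log\eps|^\kappa)$.
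\end{itemize}
\end{theorem}

For repulsive impurities the interval can be chosen in advance if the density is high.

\begin{theorem}\label{thm2}
Let $u\ge0$ satisfy {\rm(U)} and let $E_0>0$. For all sufficiently large $\vrho$, statements {\rm(i)--(iii)} hold with $I=[0,E_0]$.
\end{theorem}

A monotonicity assumption on $u$ gives nearly optimal exponents.

\begin{theorem}\label{thm3}
In the setting of Theorem~\ref{thm1} or Theorem~\ref{thm2}, suppose that $0\le u(\lambda x)\le u(x)$ for all $x\in\R^d$ and $\lambda\ge1$. Then {\rm(i)} and {\rm(ii)} hold for every $\kappa<1$, and $\cN(J)\le C_I\,\eps|\log\eps|^{8d+8}$ for intervals $J\subset I$ of length $\eps\le\frac12$.
\end{theorem}

Localization for Poisson Hamiltonians was proved by Stolz \cite{St} for $d=1$. In all dimensions it is due to Germinet, Hislop and Klein, for $u\ge0$ in \cite{GHK1,GHK2} and for $u\le0$ in \cite{GHK3}. Their conclusions are almost sure statements, and their version of \eqref{sudec} has $e^{\scal y^\tau}$, $\tau>1$, in place of a power of $\scal y$. For $d\ge2$, the strongest results we know are those of Germinet and Klein \cite[Theorem 1.2 and Corollary 1.4]{GK3}, which are stated there to extend to Poisson potentials of one sign. They give \eqref{moments} only for fractional powers $k<3d/(8p+4d)$, and they give $\cN(J)\le C|\log\eps|^{-a}$ for $a<3d/8$. These multidimensional results rest on the multiscale analysis of Bourgain and Kenig \cite{BK}. There resonances are controlled by Sperner's lemma, which uses the sign of $u$ and bounds the probability of a bad box of side $L$ only by about $L^{-3d/8}$.

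We obtain the bound $e^{-L^s}$ instead, without Sperner's lemma. To our knowledge, for $d\ge2$, statements (ii) and (iii) are new for every $u$, and even pure point spectrum is new when $u$ changes sign. We do not treat potentials violating (U), such as dipoles, and our value of $\kappa(d)$ is small. For $u\le0$, the almost sure bounds of \cite{GHK3} are uniform on a half-line and have a rate that grows with $|E|$; we do not pursue this.

Several ideas come from earlier work. We take from \cite{BK} the idea of proving the Wegner estimate inside the induction, the notion of a free site, and the use of quantitative unique continuation. Removing the resonances of a Schur complement by means of more and more distant random variables is an idea of Imbrie \cite{Im}, who treated lattice potentials taking many values. Martingale arguments for lattice Bernoulli models appear in \cite{LSZ,LLZ}. The passage to localization follows the pattern of \cite{BK,GK2,GK3}, with an integration over the energy as in \cite{ETV}. The dilation argument for Theorem~\ref{thm3} is related in spirit to Tip's commutator method \cite{Tip}, which concerns high energies.

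The next section states the two propositions behind Theorems~\ref{thm1} and~\ref{thm2} and describes the new step. The proofs occupy the remaining sections.

\section{The main ideas}

Let $\Lambda_L=\Lambda_L(x)$ be the open cube of side $L$ centered at $x$. We write $\|\phi\|_U$ for the norm of $\mathrm L^2(U)$, $U^r$ for the open $r$-neighborhood of $U$ in the sup norm $|\cdot|_\infty$, and $\mathrm H^2_c(\Lambda)$ for the $\mathrm H^2$ functions with compact support in $\Lambda$. The index $X$ is often dropped. Fix $b\ge1$ with $\supp u\subset B(0,b)$. Until the end of Section~\ref{secMSA}, the constants $C,c>0$ depend only on $d$ and $u$. The exponential Chebyshev inequality for Poisson variables gives
\begin{equation}\label{tail}
\P\Big\{\sup_{\Lambda_L}|V|>v\Big\}\le CL^de^{C\vrho-cv},\qquad L\ge1,\ v>0 .
\end{equation}

\begin{definition}
Let $0<m\le1$ and $\frac12\le\beta<1$. The box $\Lambda_L$ is \emph{$(E,m,\beta)$-good} if $|V|\le L$ on $\Lambda_L$ and
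\begin{equation}\label{good}
\|e^F\phi\|\le e^{L^\beta}\|e^F(H-E)\phi\|
\end{equation}
for all $\phi\in\mathrm H^2_c(\Lambda_L)$ and all real $F$ with Lipschitz constant $\Lip F\le m$. When $\beta=\frac12$ we say \emph{$(E,m)$-good}. The box is \emph{$(E,\eps)$-resonant} if $\|(H-E)\phi\|<\eps\|\phi\|$ for some $\phi\in\mathrm H^2_c(\Lambda_L)$.
\end{definition}

\begin{definition}
The box $\Lambda_L(y)$ is \emph{$(E,m)$-free} if, for all $\zeta\in\Lambda_1(y)$ and $t\in[0,1]$, it is $(E,2m)$-good for the potential $V+tu_\zeta$, and every real solution of $(H+tu_\zeta)\phi=E\phi$ in $\Lambda_L(y)$ satisfies
\begin{equation}\label{sign}
\varsigma\scal{\phi,u_\zeta\phi}\ge\tfrac\delta2\|\phi\|_{\zeta+\Gamma}^2 .
\end{equation}
\end{definition}

These properties of a box $\Lambda$ depend only on $X\cap\Lambda^b$, and their probabilities do not depend on the center.

\begin{proposition}\label{propMSA}
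Let $q=8d+80$ and $s=1/(100q)$. There is $L_*=L_*(d,u)$ with the following property. Let $L_0\ge L_*$ be an integer, and suppose
\begin{equation}\label{range}
L_0^{-1/8}\le m\le\tfrac12,\qquad L_0^{-1/2}\le\vrho\le L_0^{1/2},\qquad|E|\le L_0^{1/2}.
\end{equation}
If $\P\{\Lambda_L\text{ is $(E,m)$-free}\}\ge1-e^{-L^s}$ for all $L\in[L_0,L_0^q]$, then for all $L\ge L_0$
\begin{equation}\label{msa}
\P\{\Lambda_L\text{ is $(E,m)$-good}\}\ge1-e^{-L^s}.
\end{equation}
\end{proposition}

\begin{proposition}\label{propLoc}
Let $I$ be a compact interval of positive length and let $s\in\,]0,1[$. Suppose that, for some $m$, $\beta$ and $L_1$,
\begin{equation}\label{hyp}
\P\{\Lambda_L\text{ is $(E,m,\beta)$-good}\}\ge1-e^{-L^s}\qquad\text{for all }E\in I,\ L\ge L_1 .
\end{equation}
Then {\rm(i)--(iii)} hold in $I$ for every $\kappa\in\,]0,s^2[$, with $m_0=m/(7\sqrt d)$.
\end{proposition}

The new step is the Wegner estimate in the proof of Proposition~\ref{propMSA}. Outside a small set $\cB$, all boxes of the previous scale are good, so resonances are described by a matrix $M$ of moderate size $n$. We reveal the impurities in $N\gg n$ layers, moving away from $\cB$. At each step we measure $M$ in a norm adapted to the influence of the impurities not yet revealed. These norms shrink so fast that each eigenvalue of $M$ has intermediate size during at most one step. On the other hand, if a resonance is still possible, then inserting one impurity at a predictable place changes $M$ by an amount of intermediate size. So, as long as a resonance remains possible, most steps have a definite chance of showing an eigenvalue of intermediate size. A resonant configuration must miss nearly all of these $N$ chances, which is exponentially unlikely.

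\section{The initial estimate}

We deduce Theorems~\ref{thm1} and~\ref{thm2} from the two propositions. It suffices to arrange \eqref{range} and to show that, for $L\in[L_0,L_0^q]$, the box $\Lambda_L$ is $(E,m)$-free outside an event of probability $\exp(-L_0^{1/100})$.

By \eqref{tail} we may assume $|V|+\|u\|_\infty\le L$ on $\Lambda_L$. Put $W=V+tu_\zeta-E$. The box is then $(E,2m)$-good for $V+tu_\zeta$ as soon as
\begin{equation}\label{pos}
-\Delta+W\ge5m^2\quad\text{as a form on }\mathrm H_0^1(\Lambda_L).
\end{equation}
Indeed, $m^{-2}\le e^{\sqrt L}$, and for $\Lip F\le2m$,
\[
\operatorname{Re}\scal{e^{2F}\phi,(-\Delta+W)\phi}=\|\nabla(e^F\phi)\|^2+\scal{e^F\phi,(W-|\nabla F|^2)e^F\phi}\ge m^2\|e^F\phi\|^2 .
\]
If $u\ge0$, then $\varsigma=1$ and \eqref{sign} is automatic. Moreover $u\ge\delta$ on $B(x_u,\delta)$, where $x_u$ is any point of $\partial O$.

\emph{The case $u\ge0$, $\vrho$ fixed.} Take $L_0$ large, $m=L_0^{-1/8}$ and $E_0=m^2$. Cover $\Lambda_L$ by a grid of cubes of side $a=L_0^{1/(50d)}$. Outside an event of probability $(2L)^d\exp(-2^{-d}\vrho L_0^{1/50})$, each of these cubes $Q$ has a point of $X$ in the concentric cube of side $a/2$. Then $V\ge\delta$ on a ball $B\subset Q$ of radius $\delta$. The Poincar\'e inequality gives $\|\phi\|_Q^2\le Ca^d(\|\phi\|_B^2+a^2\|\nabla\phi\|_Q^2)$. Hence $H\ge ca^{-d-2}\ge cL_0^{-3/50}\ge6m^2$ on $\mathrm H^1_0(\Lambda_L)$, and \eqref{pos} holds for $E\in[0,E_0]$.

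\emph{The case $u\ge0$, $E_0$ fixed.} Take $\vrho$ large, $L_0=\lceil\vrho^2\rceil$ and $m=\frac12$. On a cube $Q$ of diameter $\delta/2$ we have $V\ge\delta\,\#(X\cap(Q-x_u))$. Therefore $V\ge E_0+2$ on $\Lambda_L$, outside an event of probability $CL^de^{(E_0+2)/\delta-c\vrho}$. This gives \eqref{pos} for $E\in[0,E_0]$.

\emph{Negative energies.} Fix $\vrho$, take $L_0$ large and $m=\frac12$, and let $E\in[-\sqrt{L_0},-\frac12\sqrt{L_0}]$. By \eqref{tail} we may assume $|V|\le\frac18\sqrt{L_0}$ on $\Lambda_L$. Then $W\ge\frac14\sqrt{L_0}$, which gives \eqref{pos}. Let $\eta=\max\{0,1-\delta^{-1}\dist(\cdot,\zeta+O)\}$. Testing $(-\Delta+W)\phi=0$ against $\eta^2\phi$ yields
\[
\tfrac14\sqrt{L_0}\,\|\phi\|_{\zeta+O}^2\le\int\big(|\nabla(\eta\phi)|^2+W\eta^2\phi^2\big)=\int|\nabla\eta|^2\phi^2\le\delta^{-2}\|\phi\|_{\zeta+\Gamma}^2 .
\]
Since $\varsigma u\ge\delta\mathbf 1_\Gamma-\|u\|_\infty\mathbf 1_O$, we get \eqref{sign}. As $L_0$ runs over the large integers, these energy intervals cover a half-line $]-\infty,-E_0]$, and finitely many of them cover any compact subinterval.

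In each case Proposition~\ref{propMSA} gives \eqref{hyp}, and Proposition~\ref{propLoc} applies with $\kappa=s^2/2$.

\section{The multiscale analysis}\label{secMSA}

\subsection{Good boxes}

Our cutoff functions $\theta$ are smooth, take values in $[0,1]$, and have first and second derivatives bounded by $C$. Let $S=\{\dist(\cdot,\supp\nabla\theta)<1\}$. If $\Lip F\le1$, $v\ge1$ and $|V-E|\le v$ on $S\cap\supp\phi$, the Caccioppoli inequality gives
\begin{equation}\label{cacc}
\|e^F[H,\theta]\phi\|\le C\big(v\|e^F\phi\|_S+\|e^F(H-E)\phi\|_S\big).
\end{equation}
The next two lemmas are deterministic.

\begin{lemma}\label{lemLocal}
Let $\ell$ be large, depending on $d$ and $\beta$. Let $|E|\le\ell$, $A=\exp(\ell^\beta)$ and $\phi\in\mathrm H^2_{\rm loc}$. If $\Lambda_\ell(x)$ is $(E,m,\beta)$-good and $m\ge30\ell^{\beta-1}$, then
\begin{equation}\label{onebox}
\|\phi\|_{\Lambda_{\ell/3}(x)}\le A^2\|(H-E)\phi\|_{\Lambda_\ell(x)}+e^{-m\ell/4}\|\phi\|_{\Lambda_\ell(x)} .
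\end{equation}
If $\Lambda_\ell(z)$ is $(E,m,\beta)$-good for all $z\in\Z^d\cap U^1$, and $\Lip F\le m-9\ell^{\beta-1}$, then
\begin{equation}\label{manybox}
\|e^F\phi\|_U\le A^2\|e^F(H-E)\phi\|_{U^\ell}+A^{-1}\|e^F\phi\|_{U^\ell}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Lambda_\ell$ be good, $\eta\ge0$ and $\Lip F+\eta\le m$. Take $\theta=1$ on $\Lambda_{\ell-4}$ with support in $\Lambda_{\ell-2}$. Apply \eqref{good} to $\theta\phi$ with the weight $F-\eta\dist(\cdot,\Lambda_{\ell/3})$. By \eqref{cacc},
\[
\|e^F\phi\|_{\Lambda_{\ell/3}}\le CA\big(\|e^F(H-E)\phi\|_{\Lambda_\ell}+\ell e^{-\eta\ell/3}\|e^F\phi\|_{\Lambda_\ell}\big).
\]
For \eqref{onebox} take $F=0$ and $\eta=m$. For \eqref{manybox} take $\eta=9\ell^{\beta-1}$, so that $e^{-\eta\ell/3}=A^{-3}$, and sum the squares over $z$. Each point lies in at most $(\ell+1)^d$ of the boxes, and $C\ell(\ell+1)^{d/2}\le A$.
\end{proof}

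Given $\ell>2b$ and $(E,m,\beta)$, call $z\in\Z^d$ \emph{bad} if $\Lambda_\ell(z)$ is not good, and let $p_\ell$ be the probability of this event. A finite set $\mathcal Z\subset\Z^d$ is \emph{$K$-sparse} if it does not contain $K$ bad points at mutual sup distances at least $2\ell$. By independence,
\begin{equation}\label{sparse}
\P\{\mathcal Z\text{ is not $K$-sparse}\}\le(p_\ell\,\#\mathcal Z)^K .
\end{equation}
If $\mathcal Z$ is $K$-sparse, a maximal separated family of bad points shows that the cubes $\Lambda_2(z)$, with $z\in\mathcal Z$ bad, are covered by $K$ cubes of side $5\ell$.

\begin{lemma}\label{lemGlue}
Let $\ell$ be large, $|E|\le\ell\le L$, $0<\eps\le L^{-2}$ and $0<m'\le m-9\ell^{\beta-1}$. Suppose that $|V|\le L$ on $\Lambda_L$, that $\Lambda_L$ is not $(E,\eps)$-resonant, and that $\Z^d\cap\Lambda_{2L}$ is $K$-sparse. Then $\Lambda_L$ is $(E,m',\beta')$-good whenever $L^{\beta'}\ge CK(\ell+|\log\eps|)$.
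\end{lemma}

\begin{proof}
Let $\cB$ be the union of the $K$ cubes just described. Put $h=\dist(\cdot,\cB)$ and $r=2|\log\eps|/m'$. Let $\Lip F\le m'$ and $\phi\in\mathrm H^2_c(\Lambda_L)$. The image of $\{h<r+5\}$ under $F$ lies in a union $J$ of $K$ closed intervals of length at most $C(\ell+|\log\eps|)$. Set
\[
F_1(x)=\int_0^{F(x)}\mathbf 1_{\R\setminus J}(t)\,dt,\qquad F_2=F_1+m'\min\{h,r\}.
\]
Then $F_1$ is locally constant on $\{h<r+5\}$, and $F_2-F_1$ is constant on $\{h>r\}$. Hence $\Lip F_2\le m'$. Also $|F_2-F|\le CK(\ell+|\log\eps|)$.

Take $\theta=1$ on $\{h\le r+2\}$ and $\theta=0$ on $\{h\ge r+3\}$, and apply the nonresonance assumption to $\theta e^{F_1}\phi\in\mathrm H^2_c(\Lambda_L)$. The factor $e^{F_1}$ commutes with $H$ on $\{h<r+5\}$. It equals $e^{F_2}$ on $\cB$, and it equals $\eps^2e^{F_2}$ on the set $S$ of \eqref{cacc}. Thus
\[
\|e^{F_2}\phi\|_\cB\le C\eps^{-1}\|e^{F_2}(H-E)\phi\|+CL\eps\|e^{F_2}\phi\| .
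\]
Add \eqref{manybox} for $U=\Lambda_L\setminus\cB$ and the weight $F_2$. Since $A^{-1}+CL\eps\le\frac12$, we obtain $\|e^{F_2}\phi\|\le2(A^2+C\eps^{-1})\|e^{F_2}(H-E)\phi\|$. The bound on $|F_2-F|$ finishes the proof.
\end{proof}

\subsection{The Wegner estimate}

We use the unique continuation principle of \cite{BK} in the following form, which is a special case of \cite[Theorem 3.2]{BKl}. Let $R\ge2$ and $v\ge1$. Let $\phi\in\mathrm H^2(\Omega)$ be a real solution of $-\Delta\phi+W\phi=0$ in $\Omega=B(x_0,8R)$, with $W$ real and $|W|\le v$. If $\Theta\subset B(x_0,R)\setminus B(x_0,1)$ and $\|\phi\|_\Theta>0$, then
\begin{equation}\label{ucp}
\|\phi\|_{B(x_0,\delta)}\ge\exp\Big\{-Cv^{2/3}(\log R)\Big(R^{4/3}+\log\frac{\|\phi\|_\Omega}{\|\phi\|_\Theta}\Big)\Big\}\|\phi\|_\Theta .
\end{equation}

\begin{proposition}\label{propW}
Assume the hypotheses of Proposition~\ref{propMSA}. Let $\ell\ge L_0$ be an integer such that \eqref{msa} holds at all scales in $[L_0,\ell]$. If $\ell^q\le L\le(\ell+1)^q$ and $\eps=\exp(-\ell^{4d+36})$, then
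\[
\P\{\Lambda_L\text{ is $(E,\eps)$-resonant}\}\le e^{-\sqrt\ell}.
\]
\end{proposition}

\begin{proof}
We use the parameters
\[
A=e^{\sqrt\ell},\quad N=\ell^{2d+4},\quad D=\ell^{d+16},\quad w=\ell^{d+17},\quad\Xi=\ell^{4d+35},\quad\vartheta=A^{-w},
\]
so that $\eps=e^{-\ell\Xi}$. Since $L_*$ is large, all the powers of $\ell$ and $L$ that occur below are much smaller than $A$.

Let $\T$ be the torus obtained from a cube concentric with $\Lambda_L$ whose side is a multiple of $\ell$ in $[3L,4L]$. In this proof $X$ is the Poisson process on $\T$, and $H_X$ acts on $\mathrm L^2(\T)$. The potential on $\Lambda_L$ is unchanged, and on any box of side at most $\ell$ it has the same law as in $\R^d$. It suffices to bound the probability that $H_X$ has an eigenvalue within $\eps$ of $E$. Tile $\T$ by cubes of side $\ell$, called \emph{cells}. By \eqref{tail}, and by \eqref{sparse} with $K=\ell$, the following holds outside an event of probability $e^{-c\ell}$:
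\begin{equation}\label{adm}
|V-E|\le\ell\ \text{ on }\T,\qquad\Lambda_2(z)\subset\cB\ \text{ for every bad }z,
\end{equation}
where $\cB$ is a nonempty union of at most $\ell^2$ cells. Then \eqref{manybox} holds with $F=0$ for every $U\subset\T\setminus\cB$.

\medskip
\emph{Step 1: reduction to a matrix.}
Divide $\cB$ into cubes of side $1/\ell$. Let $\Pi$ be the orthogonal projection onto the functions that are constant on each of them and vanish off $\cB$. Its rank is $n\le\ell^{2d+2}$. We claim that under \eqref{adm} there is $\lambda\in\{0,\dots,n\}$ such that
\begin{equation}\label{G}
G_X=(H_X-E+\lambda\Pi)^{-1}\quad\text{exists and}\quad\|G_X\|\le A^7 .
\end{equation}

If not, then for each $\lambda$ the operator $H_X-E+\lambda\Pi$ has a normalized eigenfunction $\psi_\lambda$ with eigenvalue $|e_\lambda|\le A^{-7}$. We have $\|\nabla\psi_\lambda\|^2\le\ell+1$. The Poincar\'e inequality and \eqref{manybox} give
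\[
\|\psi_\lambda\|_\cB\le\|\Pi\psi_\lambda\|+\tfrac14,\qquad\|\psi_\lambda\|_{\T\setminus\cB}\le A^2(A^{-7}+n\|\Pi\psi_\lambda\|)+A^{-1}.
\]
Hence $\|\Pi\psi_\lambda\|^2\ge A^{-6}$. On the other hand,
\[
(\lambda-\lambda')\scal{\Pi\psi_\lambda,\Pi\psi_{\lambda'}}=(e_\lambda-e_{\lambda'})\scal{\psi_\lambda,\psi_{\lambda'}},
\]
so $|\scal{\Pi\psi_\lambda,\Pi\psi_{\lambda'}}|\le2A^{-7}$ for $\lambda\ne\lambda'$. The Gram matrix of the $n+1$ vectors $\Pi\psi_\lambda$ is thus strictly diagonally dominant. This is impossible in dimension $n$, and the claim follows.

If $H_X$ has an eigenvalue within $\eps$ of $E$, then $\lambda\neq0$. We now fix $\cB$, $\lambda\in\{1,\dots,n\}$ and an integer $r_0\in[0,w[$; we sum over these choices at the end. Let $\cA$ be the set of configurations satisfying \eqref{adm} and \eqref{G}. For $X\in\cA$, define a symmetric operator on the real functions in the range of $\Pi$ by
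\[
M_X=\lambda^{-1}\Pi-\Pi G_X\Pi .
\]
The letters $f,g$ will denote such functions. The resolvent identity gives
\begin{equation}\label{diff}
\scal{g,(M_{X'}-M_X)f}=\scal{G_{X'}g,(V_{X'}-V_X)G_Xf}.
\end{equation}

\medskip
\emph{Step 2: a sequence of norms.}
A \emph{slab} is the union of all cells with a given first coordinate, so the slabs are cyclically ordered. The \emph{level} of a slab, and of its cells, is the number of steps to the nearest slab containing a cell of $\cB$. Let $U_r$ be the union of the slabs of level greater than $r$. The function $(H_X-E)G_Xf$ vanishes off $\cB$, so \eqref{manybox} gives
\begin{equation}\label{decay}
\|G_Xf\|_{U_{r+1}}\le A^{-1}\|G_Xf\|_{U_r},\qquad r=0,1,2,\dots
\end{equation}
For $1\le j\le N+1$ put $r_j=r_0+jw$ and $\gamma_j=e^{-2\Xi}\vartheta^j$. Note that $r_j\le2Nw$ and $\gamma_j\ge e^{-3\Xi}$. Define Euclidean norms by
\[
p_{X,j}(f)^2=\|G_Xf\|_{U_{r_j}}^2+\gamma_j^2\|f\|^2 .
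\]
By \eqref{decay} we have $p_{X,j+1}\le\vartheta\,p_{X,j}$.

Call $j\le N$ \emph{gapped} for $X$ if the form $\scal{g,M_Xf}$ has no eigenvalue of modulus in $]\vartheta,\vartheta^{-1}[$ with respect to the norm $p_{X,j}$. The $i$-th smallest modulus equals
\[
\min_{\dim\mathcal W=i}\ \max_{f\in\mathcal W\setminus0}\ \max_{g\ne0}\ \frac{|\scal{g,M_Xf}|}{p_{X,j}(g)\,p_{X,j}(f)} .
\]
It is multiplied by at least $\vartheta^{-2}$ when $j$ increases by one, so it lies in $]\vartheta,\vartheta^{-1}[$ for at most one $j$. Therefore \emph{all but at most $n$ indices are gapped}. If $j$ is gapped, every eigenvalue $\mu$ satisfies $|\mu|\le\vartheta(1+\mu^2)$. Expanding $f$ in a $p_{X,j}$-orthonormal eigenbasis, we get
\begin{equation}\label{gap}
|\scal{f,M_Xf}|\le\vartheta\Big(p_{X,j}(f)^2+\max_{g\ne0}\frac{\scal{g,M_Xf}^2}{p_{X,j}(g)^2}\Big).
\end{equation}

\medskip
\emph{Step 3: a resonance is visible at most steps.}
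For $1\le j\le N$, let $\cR_j$ be the set of $X\in\cA$ with the following three properties.
\begin{itemize}
\item[(a)] $H_X$ has a real normalized eigenfunction $\psi$, with eigenvalue within $\eps$ of $E$, such that $\|\psi\|_{U_{r_j}}\ge e^{-\Xi}$ and $\|\psi\|_{U_{r_j-\ell}}\le e^D\|\psi\|_{U_{r_j}}$.
\item[(b)] The index $j$ is gapped for $X$.
\item[(c)] Every slab with level in $[r_j-15,r_j+2]$ has a neighbor of higher level.
\end{itemize}
We claim that if $X\in\cA$ and $H_X$ has an eigenvalue within $\eps$ of $E$, then for some $r_0$
\begin{equation}\label{most}
\#\{j\le N:\ X\notin\cR_j\}\le2N/\ell .
\end{equation}

Let $\psi$ be a corresponding real normalized eigenfunction. By \eqref{manybox}, $\|\psi\|_\cB\ge\frac12$, so $\|\psi\|_\Theta\ge1/(2\ell)$ for some cell $\Theta\subset\cB$. At most $\ell^2(4Nw+1)$ slabs lie outside $U_{2Nw}$. Hence $\Theta\subset B(x_0,R)$, where $x_0$ is the center of a cell of $U_{2Nw}$ and $R=\ell^4Nw=\ell^{3d+25}$. As $16R<L$, the ball $B(x_0,8R)$ embeds in $\T$. Since $\ell^{2/3}R^{4/3}=\Xi/\ell$, estimate \eqref{ucp} gives $\|\psi\|_{U_{2Nw}}\ge e^{-\Xi}$.

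So $a(r)=-\log\|\psi\|_{U_r}$ is nondecreasing, with values in $[0,\Xi]$, for $0\le r\le2Nw$. It follows that $\sum_{r=\ell}^{2Nw}(a(r)-a(r-\ell))\le\ell\Xi$. For some $r_0$ we then have
\[
\sum_{j=1}^N\big(a(r_j)-a(r_j-\ell)\big)\le\ell\Xi/w .
\]
With this $r_0$, property (a) fails for at most $\ell\Xi/(wD)=N/\ell$ indices. Property (b) fails for at most $n$ indices. A slab of positive level with no higher neighbor lies in the middle of one of the at most $\ell^2$ arcs between slabs of level $0$, so (c) fails for at most $\ell^2$ indices. This proves \eqref{most}.

\medskip
\emph{Step 4: choosing where to insert an impurity.}
Let $\mathcal F_j$ be generated by $X\setminus U_{r_j+1}$. Let $\cS_j$ be the set of configurations that agree outside $U_{r_{j+1}+1}$ with some element of $\cR_j$. It contains $\cR_j$ and depends only on $X\setminus U_{r_{j+1}+1}$. Being a projection of a Borel set, it is universally measurable. In Steps 4--6 we prove
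\begin{equation}\label{cond}
\P\{X\notin\cS_j\mid\mathcal F_j\}\ge\frac1{8\sqrt\ell}.
\end{equation}

Fix the configuration $\xi$ outside $U_{r_j+1}$. If no element of $\cR_j$ extends $\xi$, the conditional probability is $1$. Otherwise choose one such element $X_0$, with an eigenfunction $\psi$ as in (a) and eigenvalue $E+e_0$. Put
\[
f=\lambda\Pi\psi,\qquad\alpha=\|\psi\|_{U_{r_j}}\ge e^{-\Xi}.
\]
Then $G_{X_0}f=\psi-e_0G_{X_0}\psi$ and $M_{X_0}f=e_0\Pi G_{X_0}\psi$. Since $A^7\eps\le e^{-5\Xi}$ and $\|f\|\le n$,
\begin{equation}\label{ref}
\|G_{X_0}f-\psi\|\le e^{-5\Xi},\qquad\|M_{X_0}f\|\le e^{-5\Xi},\qquad p_{X_0,j}(f)\le2\alpha .
\end{equation}

Let $X'\in\cR_j$ be any extension of $\xi$. The difference $V_{X'}-V_{X_0}$ is supported in $U_{r_j}$ and bounded by $2\ell$. So $\|G_{X'}f-G_{X_0}f\|\le4\ell A^7\alpha$, and by \eqref{diff} and \eqref{ref},
\[
|\scal{g,M_{X'}f}|\le\big(e^{-5\Xi}\gamma_j^{-1}+4\ell\alpha\big)p_{X',j}(g)\le A^9\alpha\,p_{X',j}(g).
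\]
Using \eqref{gap}, we conclude that every such $X'$ satisfies
\begin{equation}\label{small}
p_{X',j}(f)\le A^9\alpha,\qquad|\scal{f,M_{X'}f}|\le2\vartheta A^{18}\alpha^2 .
\end{equation}

By \eqref{decay} and \eqref{ref}, $\|\psi\|_{U_{r_j-15}}\ge A^{15}\alpha/3$. Hence some cell $\Theta\subset U_{r_j-15}$ has
\begin{equation}\label{bigcell}
\|\psi\|_\Theta\ge A^{14}\alpha .
\end{equation}
By the definition of $\alpha$, its level is at most $r_j$. By (c), at most $17$ steps parallel to the first axis lead from $\Theta$ to a cell $\Lambda_\ell(y)$ of level $r_j+3$. The point $y$ depends only on $\xi$.

Write $\ell=3^k\ell_0$ with $\ell_0\in[L_0,3L_0[$, and put $\ell_i=3^i\ell_0$. Let $\cE$ be the event that $\Lambda_{\ell_0}(y)$ is $(E,m)$-free and that $\Lambda_{\ell_i}(y)$ is $(E,m)$-good for $1\le i\le k$. It depends only on the points in $U_{r_j+1}\setminus U_{r_{j+1}+1}$. Its probability given $\xi$ is therefore at least $1-\sum_ie^{-\ell_i^s}\ge\frac34$.

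\medskip
\emph{Step 5: the insertion.}
We show that, for $X$ extending $\xi$,
\begin{equation}\label{insert}
X\in\cS_j\cap\cE\ \text{ and }\ \zeta\in\Lambda_1(y)\setminus X\quad\Longrightarrow\quad X\cup\{\zeta\}\notin\cS_j .
\end{equation}
Suppose this fails. Then there are $X_1,X_2\in\cR_j$ that agree outside $U_{r_{j+1}+1}$ with $X$ and $X\cup\{\zeta\}$, respectively. Both extend $\xi$, and $X_1\in\cE$.

We first prove that, for $t\in[0,1]$,
\begin{equation}\label{Gt}
G^t=(H_{X_1}+tu_\zeta-E+\lambda\Pi)^{-1}\quad\text{exists and}\quad\|G^t\|\le A^{10}.
\end{equation}
Let $\phi\in\mathrm H^2(\T)$, and set
\[
\omega=(H_{X_1}+tu_\zeta-E+\lambda\Pi)\phi,\qquad h=\|\omega\|+\|u_\zeta\phi\|,\qquad a_i=\|\phi\|_{\Lambda_{\ell_i}(y)}\quad(-1\le i\le k).
\]
The cell $\Lambda_\ell(y)$ does not meet $\cB$. Apply \eqref{onebox} with the potential $V_{X_1}+tu_\zeta$ at scale $\ell_0$, and with $V_{X_1}$ at the larger scales. Together with \eqref{G}, this gives
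\begin{gather*}
a_{-1}\le A^2\|\omega\|+e^{-m\ell_0/4}a_0,\qquad a_k\le\|\phi\|\le e^{7\sqrt{\ell_k}}h,\\
a_i\le e^{7\sqrt{\ell_i}}h+e^{-m\ell_{i+1}/4}a_{i+1}\qquad(0\le i<k).
\end{gather*}
Since $m\ell_i\ge\ell_i^{7/8}$ for $i\ge0$ and $L_*$ is large,
\[
a_{-1}\le A^2\|\omega\|+h\sum_{i=0}^ke^{7\sqrt{\ell_i}-m\ell_i/4}\le A^2\|\omega\|+\frac h{2\|u\|_\infty}.
\]
Now $\|u_\zeta\phi\|\le\|u\|_\infty a_{-1}$, so $h\le A^3\|\omega\|$ and $\|\phi\|\le A^{10}\|\omega\|$. By self-adjointness, \eqref{Gt} follows.

Put $\phi_t=G^tf$ and $M^t=\lambda^{-1}\Pi-\Pi G^t\Pi$. The function $V_{X_1}+tu_\zeta-V_{X_0}$ is supported in $U_{r_j}$ and bounded by $3\ell$. The resolvent identity, \eqref{Gt} and \eqref{ref} give $\|\phi_t-\psi\|\le A^{11}\alpha$. Using \eqref{bigcell} and (a), we get
\[
\|\phi_t\|_\Theta\ge\alpha,\qquad\|\phi_t\|_{U_{r_j-\ell}}\le2e^D\alpha,\qquad\|\phi_t\|_{U_{r_j}}\le2A^{11}\alpha .
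\]
Off $\cB$, the real function $\phi_t$ solves $(H_{X_1}+tu_\zeta)\phi_t=E\phi_t$. Take $x_0\in\zeta+\partial O$ and $R=20d\ell$. Then $\Theta\subset B(x_0,R)\setminus B(x_0,1)$ and $B(x_0,8R)\subset U_{r_j-\ell}$, so \eqref{ucp} yields
\[
\|\phi_t\|_{\zeta+\Gamma}\ge\exp\{-C\ell^{2/3}D\log\ell\}\,\alpha\ge e^{-w}\alpha .
\]
We have $\frac d{dt}\scal{f,M^tf}=\scal{\phi_t,u_\zeta\phi_t}$ and $M^0=M_{X_1}$. Hence \eqref{sign} implies
\begin{equation}\label{lower}
|\scal{f,(M^1-M_{X_1})f}|\ge\tfrac\delta2e^{-2w}\alpha^2 .
\end{equation}

On the other hand, $V_{X_2}-V_{X_1}-u_\zeta$ is supported in $U_{r_{j+1}}$ and bounded by $2\ell$. As in \eqref{diff}, and using $p_{X_2,j+1}\le\vartheta p_{X_2,j}$ and \eqref{small},
\[
|\scal{f,(M_{X_2}-M^1)f}|\le2\ell\,p_{X_2,j+1}(f)\,\|\phi_1\|_{U_{r_j}}\le4\ell\vartheta A^{20}\alpha^2 .
\]
Combine this with \eqref{small} for $X_1$ and $X_2$. The left side of \eqref{lower} is then at most $\vartheta A^{21}\alpha^2=e^{-(w-21)\sqrt\ell}\alpha^2$. This contradicts \eqref{lower} and proves \eqref{insert}.

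\medskip
\emph{Step 6: the probability estimate.}
Given $\xi$, the points in $U_{r_j+1}$ form a Poisson process. Write $\P_\xi$ for its law and $\pi=\P_\xi\{X\notin\cS_j\}$. By \eqref{insert}, the Mecke equation \cite[Theorem 4.1]{LP} (the equality below) and the Cauchy--Schwarz inequality,
\[
\vrho\,\P_\xi(\cS_j\cap\cE)\le\vrho\int_{\Lambda_1(y)}\P_\xi\{X\cup\{\zeta\}\notin\cS_j\}\,d\zeta=\E_\xi\big\{\#(X\cap\Lambda_1(y))\,\mathbf 1_{X\notin\cS_j}\big\}\le\sqrt{(\vrho^2+\vrho)\pi}.
\]
If $\pi\le\frac14$, the left side is at least $\vrho/2$. So in all cases $\pi\ge\vrho/(4+4\vrho)$. Since $\vrho\ge\ell^{-1/2}$, this proves \eqref{cond}.

Let $Z=\#\{j\le N:X\notin\cS_j\}$. Successive conditioning in \eqref{cond} gives $\E e^{-Z}\le(1-\frac1{16\sqrt\ell})^N$. Therefore
\[
\P\{Z\le2N/\ell\}\le\exp\Big(\frac{2N}\ell-\frac N{16\sqrt\ell}\Big)\le e^{-N/\ell}\le e^{-\ell^5}.
\]
There are at most $e^{\ell^3}$ triples $(\cB,\lambda,r_0)$. By Step 1 and \eqref{most}, the probability of an eigenvalue within $\eps$ of $E$ is at most $e^{-c\ell}+e^{\ell^3-\ell^5}\le e^{-\sqrt\ell}$.
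\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Proposition~\ref{propMSA}]
We prove \eqref{msa} with $m$ replaced by $m_L=m(1+L^{-1/4})\in[m,2m]$, by induction on $\lfloor L\rfloor$. For $L\le L_0^q$ it holds by assumption. For larger $L$, let $\ell=\lfloor L^{1/q}\rfloor\ge L_0$, $K=\ell$ and $\eps=\exp(-\ell^{4d+36})$. Then
\[
m_\ell-m_L\ge\tfrac12\ell^{-3/8}\ge9\ell^{-1/2},\qquad CK(\ell+|\log\eps|)\le\ell^{4d+40}\le\sqrt L .
\]
Apply Lemma~\ref{lemGlue} with the rates $m_\ell,m_L$ and $\beta=\beta'=\frac12$. By \eqref{tail}, Proposition~\ref{propW} and \eqref{sparse}, each of its three assumptions fails with probability at most $e^{-\sqrt\ell}$. Finally $3e^{-\sqrt\ell}\le e^{-L^s}$.
\end{proof}

\section{Localization}

We prove Proposition~\ref{propLoc}. From now on constants may also depend on $\vrho$, $I$ and the parameters in \eqref{hyp}.

\medskip
\emph{A trace bound.}
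Put $\tau_x=\|\chi_xP(I)\|_2^2$. Let $\theta,\theta'\in C_c^\infty(\Lambda_2(x))$ with $\theta'=1$ on $\supp\theta$. The identity
\[
(1-\Delta)\theta\phi=\theta H\phi+(\theta-\theta V+\Delta\theta)\phi-2\operatorname{div}(\phi\nabla\theta)
\]
shows that
\[
\theta P(I)=\theta'(1-\Delta)^{-1/2}\big(B_1\theta'P(I)+B_2\theta'P(I)\,HP(I)\big),\qquad\|B_i\|\le C\big(1+\sup_{\Lambda_2(x)}|V|\big).
\]
The operator $\theta'(1-\Delta)^{-1/2}$ lies in the Schatten class of order $2d$ \cite[Theorem 4.1]{Si}. Iterating $d$ times with nested cutoffs gives $\tau_x\le C(1+\sup_{\Lambda_2(x)}|V|)^{2d}$. By \eqref{tail}, all moments of $\tau_x$ are finite.

In particular, $\mu(B)=\tr T^{-1}P(B\cap I)T^{-1}$ is almost surely a finite measure, with the same null sets as $P(\cdot\cap I)$. By the Radon--Nikodym theorem, $T^{-1}P(dE)T^{-1}=Y(E)\mu(dE)$ on $I$, with $Y(E)\ge0$ of trace one. Testing against a countable dense family in $C_c^\infty$ shows that, for $\mu$-a.e.\ $E$, the range of $TY(E)$ consists of distributional solutions of $H\psi=E\psi$. Thus $\mu$-a.e.\ $E$ admits a nonzero solution $\psi\in\mathrm H^2_{\rm loc}$ with $T^{-1}\psi\in\mathrm L^2$.

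\begin{lemma}\label{lemDich}
For $x\in\Z^d$ and large $L$ there is an event $\cU_{L,x}$, of probability at least $1-\exp(-\frac12L^{s^2})$, on which the following holds with $\Lambda=\Lambda_{12L}(x)$. For each $E\in I$, either all solutions $\psi\in\mathrm H^2_{\rm loc}(\R^d)$ of $H\psi=E\psi$ satisfy
\begin{equation}\label{alt1}
\|\chi_x\psi\|\le e^{-L^s/5}\|\psi\|_\Lambda,
\end{equation}
or all of them satisfy
\begin{equation}\label{alt2}
\|\chi_y\psi\|\le e^{-mL/2}\|\psi\|_\Lambda\qquad\text{whenever }3L\le|y-x|_\infty\le4L .
\end{equation}
\end{lemma}

\begin{proof}
Let $\ell=L^s$ and $A=\exp(\ell^\beta)$. Let $H_L$ be the Dirichlet restriction of $H$ to $\Lambda_L(x)$, with resolvent $R(E)$. Let $\Sigma$ consist of the points of $I$ nearest to the eigenvalues of $H_L$. The event $\cU_{L,x}$ is defined by three conditions:
\begin{itemize}
\item $|V|\le L$ on $\Lambda_L(x)$;
\item the set of $E'\in I$ for which $\Lambda_{L/2}(x)$ is not $(E',m,\beta)$-good has measure less than $e^{-L^s/4}$;
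\item $\Lambda_\ell(z)$ is $(E',m,\beta)$-good for all $E'\in\Sigma$ and all $z\in\Z^d$ with $L\le|z-x|_\infty\le6L$.
\end{itemize}
The first is controlled by \eqref{tail}, and it implies $\#\Sigma\le CL^{3d/2}$. By Fubini's theorem and Markov's inequality, the second fails with probability at most $|I|e^{-L^s/4}$. The boxes in the third are independent of $H_L$, so it contributes at most $CL^{5d/2}e^{-\ell^s}$. This gives the stated probability.

Suppose first that $\dist(E,\sigma(H_L))\ge A^{-3}$. Choose $E'\in I$ within $e^{-L^s/4}$ of $E$ at which $\Lambda_{L/2}(x)$ is good. Then $\|R(E')\|\le2A^3$. Let $\chi$ be the indicator of $\Lambda_L(x)\setminus\Lambda_{L/2}(x)$. By \eqref{onebox} and the resolvent identity,
\[
\|\chi_xR(E)\chi\|\le\|\chi_xR(E')\chi\|+2A^6e^{-L^s/4}\le2A^3e^{-mL/8}+2A^6e^{-L^s/4}.
\]
Take $\theta=1$ on $\Lambda_{L-4}(x)$ with support in $\Lambda_{L-2}(x)$. Then $\theta\psi=R(E)\chi[H,\theta]\psi$, and \eqref{cacc} gives \eqref{alt1}.

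Otherwise $|E-E'|\le A^{-3}$ for some $E'\in\Sigma$. Apply \eqref{manybox} at the energy $E'$, with $U=\Lambda_{2L}(y)$ and $F=-\frac34m\min\{|\cdot-y|_\infty,L\}$. We obtain
\[
\|e^F\psi\|_U\le2A^{-1}\big(\|e^F\psi\|_U+e^{-3mL/4}\|\psi\|_\Lambda\big),
\]
which implies \eqref{alt2}.
\end{proof}

\emph{Pure point spectrum.}
By the Borel--Cantelli lemma, almost surely, for each $x\in\Z^d$ the event $\cU_{L,x}$ occurs for all large integers $L$. Let $\psi\ne0$ be a solution with $E\in I$ and $T^{-1}\psi\in\mathrm L^2$, and choose $x$ with $\chi_x\psi\ne0$. Then \eqref{alt1} fails for large $L$, so \eqref{alt2} holds. Taking $L=\lfloor|y-x|_\infty/3\rfloor$ gives $\|\chi_y\psi\|\le C_\psi e^{-m_0|y|}$. This applies to all eigenfunctions. It also shows that $\mu$-a.e.\ $E$ is an eigenvalue, so the spectrum in $I$ is pure point.

\medskip
\emph{Decay of correlations.}
Define
\[
\cQ(x,y)=\sum_{E\in I}\|\chi_xP(\{E\})\|_2\,\|\chi_yP(\{E\})\|_2 .
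\]
This quantity dominates the supremum in \eqref{kernel}, and it is at most $\tau_x+\tau_y$. Suppose $L=\lfloor|x-y|_\infty/3\rfloor$ is large. Applying Lemma~\ref{lemDich} to an orthonormal basis of each eigenspace, we get
\[
\cQ(x,y)\le e^{-L^s/5}\sum_{z\in\Z^d\cap\Lambda_{13L}(x)}\tau_z+(\tau_x+\tau_y)\mathbf 1_{\cU_{L,x}^c}.
\]
H\"older's inequality gives $\E\,\cQ(x,y)^k\le C_ke^{-|x-y|^\kappa}$ for $\kappa<s^2$. This proves \eqref{kernel}, and \eqref{moments} follows by Minkowski's inequality. Moreover, almost surely $\sum_y\cQ(x,y)<\infty$ for all $x$. Given an eigenvalue $E\in I$, choose $x$ with $\chi_xP(\{E\})\ne0$. Then $\sum_y\|\chi_yP(\{E\})\|_2<\infty$, so $E$ has finite multiplicity.

To prove \eqref{sudec}, consider
\[
Z=\sum_{y,L}\scal y^{-d-1}\exp(\tfrac14L^{s^2})\mathbf 1_{\cU_{L,y}^c},
\]
where the sum is over $y\in\Z^d$ and large integers $L$. It has finite expectation. Let $L=\lfloor|x-y|_\infty/3\rfloor$ be large and $\Lambda=\Lambda_{12L}(y)$. Whether or not $\cU_{L,y}$ occurs,
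\[
\|\chi_x\psi\|\,\|\chi_y\phi\|\le(1+Z\scal y^{d+1})\exp(-\tfrac14L^{s^2})\|\psi\|_\Lambda\|\phi\|_\Lambda .
\]
Since $\|\psi\|_\Lambda\le C\scal y^\nu L^\nu\|T^{-1}\psi\|$, and likewise for $\phi$, this gives \eqref{sudec}. For bounded $|x-y|$ the estimate is immediate.

\medskip
\emph{The density of states.}
Let $J\subset I$ have small length $\eps$. Fix $E\in J$ and define $L$ by $\eps=\exp(-3L^\beta)$. If $\Lambda_L(0)$ is $(E,m,\beta)$-good, then by \eqref{onebox} every eigenfunction with eigenvalue in $J$ satisfies $\|\chi_0\psi\|\le2e^{-L^\beta}\|\psi\|_{\Lambda_L(0)}$. On the complementary event we use $\|\chi_0P(J)\|_2^2\le\tau_0$ and the Cauchy--Schwarz inequality. Hence $\cN(J)\le CL^de^{-2L^\beta}+Ce^{-L^s/2}$, which gives (iii). Proposition~\ref{propLoc} is proved, and with it Theorems~\ref{thm1} and~\ref{thm2}.

\section{Dilations}

Under the hypothesis of Theorem~\ref{thm3} there is a Wegner estimate that is linear in $\eps$.

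\begin{lemma}\label{lemDil}
Let $u$ be as in Theorem~\ref{thm3}. For $E\in I$, $L\ge b$ and $0<\eps\le1$,
\[
\P\{\Lambda_L\text{ is $(E,\eps)$-resonant}\}\le CL^{2d+2}\eps .
\]
\end{lemma}

\begin{proof}
Center the boxes at $0$. If $\Lambda_L$ is resonant, then for every $\lambda\in[1,1+L^{-d}]$ the Dirichlet operator on $\Lambda_{\lambda L}$ has an eigenvalue within $\eps$ of $E$. This operator depends only on $X\cap\Lambda_{3\lambda L}$. Let $Y=X\cap\Lambda_{3L}$. Then $\lambda Y$ is a Poisson process of density $\lambda^{-d}\vrho$ on $\Lambda_{3\lambda L}$. With respect to its law, the law of $X\cap\Lambda_{3\lambda L}$ has density at most $\lambda^{d\#Y}\le\exp(dL^{-d}\#Y)$. The last expression has expectation at most $C$.

The Dirichlet operator on $\Lambda_{\lambda L}$ with impurities at $\lambda Y$ is unitarily equivalent to
\[
H(\lambda)=-\lambda^{-2}\Delta+\sum_{\zeta\in Y}u(\lambda(\cdot-\zeta))\quad\text{on }\Lambda_L .
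\]
For $1\le\lambda<\lambda'\le2$ we have $H(\lambda)-H(\lambda')\ge(\lambda^{-2}-\lambda'^{-2})(-\Delta)\ge cL^{-2}(\lambda'-\lambda)$. So each ordered eigenvalue is within $\eps$ of $E$ on a set of $\lambda$ of measure at most $CL^2\eps$. Since $H(\lambda)\ge-\Delta/4$, only the lowest $CL^d$ eigenvalues contribute. Averaging over $\lambda\in[1,1+L^{-d}]$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
We know that \eqref{hyp} holds for some $s>0$. Given any $s$ for which it holds, put $a=(1-s)/4$ and, for large $L$,
\[
\ell=L^{1-a-a^2},\qquad K=\lceil L^a\rceil,\qquad\eps=\exp(-L^{s+2a^2}).
\]
Then $K(\ell+|\log\eps|)\le4L^{1-a^2}$ and $K\ell^s\ge L^{s+3a^2}$. By Lemmas~\ref{lemGlue} and~\ref{lemDil}, together with \eqref{tail} and \eqref{sparse}, estimate \eqref{hyp} holds with $(s,m,\beta)$ replaced by $(s+a^2,m/2,1-a^2/2)$. The iterates of $s\mapsto s+(1-s)^2/16$ tend to $1$. So Proposition~\ref{propLoc} gives (i) and (ii) for every $\kappa<1$.

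For the density of states, return to \eqref{hyp} with its original parameters, where $\beta=\frac12$. Let $J\subset I$ have small length $\eps$, fix $E\in J$, and put $\ell=|\log\eps|$, $K=\lceil\ell\rceil$ and $L=\ell^4$. Since $\eps e^{\sqrt\ell}\le\frac12$, an $(E,m)$-good box of side $\ell$ is $(E',m,\frac23)$-good for all $E'\in J$. Similarly, a box that is not $(E,2\eps)$-resonant is not $(E',\eps)$-resonant for any $E'\in J$. We apply Lemmas~\ref{lemGlue} and~\ref{lemDil}, \eqref{tail} and \eqref{sparse} once more. Outside an event of probability $CL^{2d+2}\eps$, the box $\Lambda_L(0)$ is $(E',m/2,\frac23)$-good for all $E'\in J$. In that case \eqref{onebox} gives $\|\chi_0\psi\|\le e^{-mL/8}\|\psi\|_{\Lambda_L(0)}$ for all eigenfunctions with eigenvalue in $J$. On the exceptional event we use $\tau_0\le C\tr\chi_0e^{-H}\chi_0\le C$, which follows from the Feynman--Kac formula because $V\ge0$. Therefore
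\[
\cN(J)\le CL^de^{-mL/4}+CL^{2d+2}\eps\le C\eps|\log\eps|^{8d+8}.\qedhere
\]
\end{proof}

\end{document}
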